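\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Inverse Problem}

\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Locating crack tips: a short proof]{Locating crack tips from one electric surface measurement: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of a theorem of Hauptmann, Ikehata, Itou and Siltanen on probing cracks between two welded conductive plates with virtual discs. In the Kelvin transformed variable, the main part of the indicator function is a single Laplace integral along an arc in the right half-plane. Once the arc is replaced by its chord, the asymptotic behavior follows from dominated convergence. The same argument shows that the limiting probing profile has a strict local maximum above every crack tip.
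\end{abstract}
\maketitle

\section{Introduction}
\noindent
When two metal plates are spot welded, the parts of the interface that have not fused act as insulating cracks. The crack tips mark the ends of the welds, so a joint can be assessed by locating them from currents and voltages on the surface. Hauptmann, Ikehata, Itou and Siltanen \cite{HIIS} designed an algorithm for this task. It rests on an asymptotic formula, \cite[Theorem 2.1]{HIIS}, and our aim is to give a simpler proof of that formula.

The model is two-dimensional. The body $\Omega=\,]0,a[\,\times\,]0,b[$ consists of the plates $\Omega^\pm=\Omega\cap\{\pm(x_2-c)>0\}$, where $0<c<b$, and of their interface. The cracks form the set
\[
\Sigma=\bigcup_{j=0}^m[c_{2j},c_{2j+1}]\times\{c\},\qquad 0=c_0<c_1<\dots<c_{2m+1}=a,
\]
with $m\ge1$, so that $\Omega\setminus\Sigma$ is connected. The \emph{tips} are the points $(c_j,c)$ with $1\le j\le 2m$. A real-valued current density $g\in L^2(\partial\Omega)$ of mean zero produces a real-valued voltage $u\in H^1(\Omega\setminus\Sigma)$, determined up to an irrelevant constant by
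\begin{equation}\label{eq:weak}
\int_{\Omega\setminus\Sigma}\nabla u\cdot\nabla\varphi\dd x=\int_{\partial\Omega}g\varphi\dd s
\qquad\text{for all }\varphi\in H^1(\Omega\setminus\Sigma).
\end{equation}
In particular, $u$ is harmonic in $\Omega\setminus\Sigma$.

\begin{problem}
Locate the tips of $\Sigma$, given one current $g\ne0$ and the voltage $u|_{\partial\Omega}$.
\end{problem}

Ikehata, Itou and Sasamoto \cite{IIS} approached this problem by applying a Kelvin transform to the exponential solutions of the enclosure method \cite{I99}, which turns probing half-planes into discs. They found the asymptotic behavior of the resulting indicator function when the disc is tangent to the interface at a tip. The theorem in \cite{HIIS} also covers discs that cross the interface at a tip. See \cite[Section 3.2.2]{I20} for a survey.

The proof in \cite{HIIS} quotes the tangent case from \cite{IIS}. In the other case it truncates an eigenfunction expansion of $u$ at the tip, estimates the remainder, and evaluates the contribution of each retained term along an explicitly computed path of steepest descent. To see that some term is nonzero, it combines a reflection argument of Alessandrini and DiBenedetto \cite{AD} with the removal of singularities at tips and corners. The later extension to elastic plates by Ikehata and Itou \cite{II} also proceeds by a truncated expansion and a remainder estimate. We know of no other proof.

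The present proof differs in two ways. First, we do not truncate. The jump of $u$ is exactly a half-integer power times a holomorphic function, so Cauchy's theorem applies to the whole integrand, and a straight chord is an adequate path. No remainder estimate or path of steepest descent is needed, and the tangent case requires no separate treatment. Second, two test functions in \eqref{eq:weak} replace the removal of singularities.

Several ingredients are borrowed, although all are proved below. Propositions \ref{prop:green} and \ref{prop:tip} are forms of \cite[Propositions 1 and 2]{IIS}; we obtain the latter by the classical device of opening a slit with a square root. The reflection that starts the proof of Lemma \ref{lem:odd} is that of \cite{AD}, as used in \cite{HIIS,IIS}. The holomorphy of the probing function is noted in \cite{II}. Taking the phase as the variable of integration is the standard idea behind Laplace's method for contour integrals \cite[Chapter 4]{Olver}.

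Section \ref{sec:statement} describes the probing method and states the theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:profile} records a by-product concerning the probing profile, and Section \ref{sec:conclusions} concludes.

\section{Probing for cracks with discs}\label{sec:statement}
We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$ and write $B_r(z)$ for the open disc of center $z$ and radius $r$. Fix $\epsilon>0$ and let $\xi=\xi_1+i\xi_2$ lie on the segment $\Gamma_\epsilon=[0,a]\times\{b+\epsilon\}$. For $\tau>0$ the probing function of \cite{HIIS,IIS} is
\[
v_\tau(x;\xi)=\exp\Bigl\{-\tau\,\frac{(x_2-\xi_2)+i(x_1-\xi_1)}{|x-\xi|^2}\Bigr\}=e^{\tau K(z)},
\qquad K(z)=\frac{i}{\xi-z}.
\]
With $\nu$ the outward unit normal, the indicator function is
\[
I(\tau;\xi)=\int_{\partial\Omega}\bigl(g\,v_\tau-u\,\partial_\nu v_\tau\bigr)\dd s .
\]
The discs $B_s(\xi-is)$ enter through the identity
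\begin{equation}\label{eq:level}
\frac1{2s}-\Re K(z)=\frac{|z-(\xi-is)|^2-s^2}{2s\,|z-\xi|^2},\qquad s>0.
\end{equation}
The quantity to be recovered is the radius at which they first touch the cracks,
\[
s_\Sigma(\xi)=\sup\{s>0 \mid B_s(\xi-is)\cap\Sigma=\emptyset\}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{HIIS}}]\label{th:main}
Let $g\in L^2(\partial\Omega)$ be nonzero, have mean zero, and satisfy one of the following conditions:
\begin{itemize}
\item[(A1)] $g$ vanishes outside the top side $]0,a[\,\times\{b\}$;
\item[(A2)] $g$ vanishes near the two points of $\partial\Omega\cap\{x_2=c\}$, and its integral over $\partial\Omega\cap\{x_2>c\}$ or over $\partial\Omega\cap\{x_2<c\}$ is nonzero.
\end{itemize}
Let $\xi\in\Gamma_\epsilon$, put $s_0=s_\Sigma(\xi)$, and suppose that
\begin{equation}\label{eq:touch}
\overline{B_{s_0}(\xi-is_0)}\cap\Sigma=\{p\}\quad\text{for a tip }p.
\end{equation}
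Then there are an integer $N\ge1$ and a number $B>0$ such that
\begin{equation}\label{eq:main}
\lim_{\tau\to\infty}\tau^{N-1/2}e^{-\tau/(2s_0)}|I(\tau;\xi)|=B.
\end{equation}
In particular,
\begin{equation}\label{eq:log}
\lim_{\tau\to\infty}\frac{\log|I(\tau;\xi)|}{\tau}=\frac1{2s_\Sigma(\xi)}.
\end{equation}
\end{theorem}

Equation \eqref{eq:main} is the precise meaning of ``truly algebraic'' decay in \cite{HIIS}. There the support of $g$ must also avoid the corners of $\Omega$, an assumption that we do not need.

\section{Proof of the main result}\label{sec:proof}
Translate the coordinates so that $p=0$; the interface then lies on the real axis. Reflecting the whole configuration in the imaginary axis preserves the hypotheses and replaces $I$ by $\overline I$. We may therefore assume that the crack ending at $0$ lies to the right of it. Fix $\rho>0$ with
\[
\overline{B_\rho(0)}\subset\Omega,\qquad \Sigma\cap B_\rho(0)=[0,\rho[.
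\]

\subsection{Preliminary facts}
Let $[u]=u^+-u^-$ be the difference of the traces of $u|_{\Omega^\pm}$ on the interface. It is square integrable and vanishes off $\Sigma$.

\begin{proposition}\label{prop:green}
We have $\displaystyle I(\tau;\xi)=-\int_\Sigma[u]\,\partial_2v_\tau\dd x_1$.
\end{proposition}

\begin{proof}
Take $\varphi=v_\tau$ in \eqref{eq:weak} and apply Green's formula in the rectangles $\Omega^\pm$. Since $v_\tau$ is harmonic near $\overline\Omega$,
\[
\int_{\partial\Omega}g\,v_\tau\dd s
=\sum_\pm\int_{\partial\Omega^\pm}u\,\partial_\nu v_\tau\dd s
=\int_{\partial\Omega}u\,\partial_\nu v_\tau\dd s-\int_\Sigma[u]\,\partial_2v_\tau\dd x_1.\qedhere
\]
\end{proof}

Let $D=B_{\sqrt\rho}(0)$ and let $D^+$ be its upper half. The map $\zeta\mapsto\zeta^2$ takes $D^+$ conformally onto the slit disc $B_\rho(0)\setminus\Sigma$.

\begin{proposition}\label{prop:tip}
There is a power series with real coefficients $a_k$, convergent in $D$, such that $u(\zeta^2)=\Re\sum_{k\ge0}a_k\zeta^k$ for $\zeta\in D^+$.
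\end{proposition}

\begin{proof}
Put $U(\zeta)=u(\zeta^2)$. The Dirichlet integral is conformally invariant, so $\nabla U\in L^2(D^+)$. As $D^+$ is bounded and convex, it follows that $U\in H^1(D^+)$. Given $\psi\in C_c^\infty(D)$, set $\varphi(\zeta^2)=\psi(\zeta)$ for $\zeta\in D^+$, and $\varphi=0$ outside $B_\rho(0)$. This function is smooth and bounded in $\Omega\setminus\Sigma$ and has finite Dirichlet integral. Hence it is admissible in \eqref{eq:weak}, and conformal invariance gives
\[
\int_{D^+}\nabla U\cdot\nabla\psi=0 .
\]
The same holds for $\psi(\bar\zeta)$, so the even extension $U(\bar\zeta)=U(\zeta)$ is weakly harmonic in $D$. By Weyl's lemma it is harmonic, and so it is the real part of a power series. Since $U$ is even, the coefficients can be taken real.
\end{proof}

Conditions (A1) and (A2) are used only in the next lemma.

\begin{lemma}\label{lem:odd}
There is an odd $k$ with $a_k\ne0$.
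\end{lemma}

\begin{proof}
Otherwise $u(z)=\Re\sum a_{2k}z^k$, and so $u(z)=u(\bar z)$, in the slit disc. Choose $\delta>0$ smaller than the thickness of either plate and such that $g=0$ where $|x_2|<\delta$. The function $u(z)-u(\bar z)$ is harmonic in the rectangle $\Omega\cap\{0<x_2<\delta\}$ and vanishes on an open subset, hence throughout. Thus $u$ is even in $x_2$ on $S=(\Omega\setminus\Sigma)\cap\{|x_2|<\delta\}$, and
\[
\int_S\partial_2u\dd x=\int_Su\,\partial_2u\dd x=0
\]
because both integrands are odd. Let $\chi(x_2)$ be the continuous function that equals $1$ for $x_2\le-\delta$, equals $0$ for $x_2\ge\delta$, and is affine in between.

In case (A2), take $\varphi=\chi$ in \eqref{eq:weak}:
\[
\int_{\partial\Omega\cap\{x_2<0\}}g\dd s=-\frac1{2\delta}\int_S\partial_2u\dd x=0.
\]
Since $g$ has mean zero, its integral over $\partial\Omega\cap\{x_2>0\}$ vanishes too, contrary to (A2).

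In case (A1), take $\varphi=\chi u$, which vanishes on the top side:
\[
\int_{\Omega\setminus\Sigma}\chi|\nabla u|^2\dd x=\frac1{2\delta}\int_Su\,\partial_2u\dd x=0.
\]
So $u$ is constant in $\Omega^-$ and, by analyticity, in the connected set $\Omega\setminus\Sigma$. Then \eqref{eq:weak} forces $g=0$, again a contradiction.
\end{proof}

Let $2N-1$ be the least odd $k$ with $a_k\neq0$, and put $\mu=N-\frac12$. The upper and lower faces of the crack at $r\in\,]0,\rho[$ correspond to $\zeta=\sqrt r$ and $\zeta=-\sqrt r$. Therefore
\begin{equation}\label{eq:jump}
[u](r)=2\sum_{k\text{ odd}}a_kr^{k/2}=r^\mu h(r),\qquad 0<r<\rho,
\end{equation}
where $h$ is holomorphic in $B_\rho(0)$ and $h(0)=2a_{2N-1}\ne0$.

\subsection{Proof of Equation (\ref{eq:main})}\label{sec:laplace}
We use the variable $w=f(z):=K(0)-K(z)$. The M\"obius map $f$ has the inverse
\[
z=w\,q(w),\qquad q(w)=\frac{\xi^2}{\xi w-i}.
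\]
By \eqref{eq:level} and \eqref{eq:touch},
\begin{equation}\label{eq:half}
\Re K(0)=\frac1{2s_0},\qquad \Re f>0\ \text{ on }\Sigma\setminus\{0\}.
\end{equation}
Since $\partial_2=i\,{\rm d}/{\rm d}z$ on holomorphic functions, Proposition \ref{prop:green} reads
\begin{equation}\label{eq:rep}
e^{-\tau K(0)}I(\tau;\xi)=i\tau\int_\Sigma[u](r)\,e^{-\tau f(r)}f'(r)\dd r .
\end{equation}

\subsubsection*{Step 1: localization}
Choose $R\in\,]0,1/|\xi|[$ so that $|wq(w)|<\rho$ for $|w|\le R$. Then choose $\eta\in\,]0,\rho[$ so that $|f|<R$ on $[0,\eta]$. On the compact set $\Sigma\setminus[0,\eta[$ we have $\Re f\ge\kappa$ for some $\kappa>0$. This set therefore contributes $O(e^{-\kappa\tau})$ to the integral in \eqref{eq:rep}.

\subsubsection*{Step 2: change of variable}
By \eqref{eq:half}, the arc $\gamma=f(\,]0,\eta])$ runs from $0$ to $w_1=f(\eta)$ inside the half-disc $G=B_R(0)\cap\{\Re w>0\}$. Let $w^\mu$ be the principal power. Near $\overline{B_R(0)}$ the function $q$ has neither zeros nor poles, so $q^\mu$ has two holomorphic branches there, differing in sign. As $\gamma$ is connected, one of them satisfies $r^\mu=w^\mu q(w)^\mu$ for all $w=f(r)\in\gamma$. With this branch, \eqref{eq:jump} gives
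\[
\int_0^\eta[u](r)\,e^{-\tau f(r)}f'(r)\dd r=\int_\gamma w^\mu H(w)e^{-\tau w}\dd w,
\]
where $H(w)=q(w)^\mu h(wq(w))$ is holomorphic and bounded in $B_R(0)$, and $H(0)\ne0$.

\subsubsection*{Step 3: from the arc to its chord}
The last integrand is holomorphic and bounded in the convex set $G$. By Cauchy's theorem we may replace $\gamma$ by the chord $w=tw_1/\tau$, $0<t\le\tau$. Since $\Re w_1>0$, dominated convergence yields, as $\tau\to\infty$,
\begin{align*}
\tau^{\mu+1}\int_\gamma w^\mu H(w)e^{-\tau w}\dd w
&=w_1^{\mu+1}\int_0^\tau t^\mu H(tw_1/\tau)\,e^{-tw_1}\dd t\\
&\longrightarrow H(0)\,w_1^{\mu+1}\int_0^\infty t^\mu e^{-tw_1}\dd t=H(0)\,\Gamma(\mu+1).
\end{align*}
Together with \eqref{eq:rep} and Step 1, this shows that
\begin{equation}\label{eq:limit}
\lim_{\tau\to\infty}\tau^\mu e^{-\tau K(0)}I(\tau;\xi)=iH(0)\,\Gamma(\mu+1)\ne0 .
\end{equation}
Taking absolute values and using \eqref{eq:half}, we obtain \eqref{eq:main} with
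\[
B=2\,|a_{2N-1}|\,|\xi-p|^{2N-1}\,\Gamma\bigl(N+\tfrac12\bigr).
\]
Taking logarithms gives \eqref{eq:log}, and Theorem \ref{th:main} is proved.\qed

\section{The probing profile near a tip}\label{sec:profile}
The algorithm of \cite{HIIS} looks for tips at the local maxima of the growth rate of $I(\tau;\xi)$, viewed as a function of $\xi_1$. Theorem \ref{th:main} describes this profile only on the welded side of a tip, because \eqref{eq:touch} fails above the interior of a crack. For such $\xi$ it is left open in \cite[Section 2.2]{HIIS} whether $I(\tau;\xi)\neq0$ for all large $\tau$. The proof above settles this near the tips.

\begin{proposition}\label{prop:profile}
Let $g$ be as in Theorem \ref{th:main}, let $(c_j,c)$ be a tip, and put $d=b+\epsilon-c$. If $\xi\in\Gamma_\epsilon$ and $|\xi_1-c_j|$ is small enough, then $I(\tau;\xi)\ne0$ for all large $\tau$, and
\[
\lim_{\tau\to\infty}\frac{\log|I(\tau;\xi)|}{\tau}=\frac{d}{(\xi_1-c_j)^2+d^2}.
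\]
In particular, this limit has a strict local maximum at $\xi_1=c_j$.
\end{proposition}

\begin{proof}
In the coordinates of Section \ref{sec:proof}, the point above the tip is $\xi=id$. It satisfies \eqref{eq:touch}, and for it $f'(0)=i/d^2$. Choose $R$ and $\eta$ for this point as in Step 1, with $\eta$ so small that also $\Im f'>0$ on $[0,\eta]$. This condition and those of Step 1, including $\Re f>0$ on $\Sigma\setminus[0,\eta[$, are strict inequalities on compact sets. Hence they persist for $\xi$ near $id$. For such $\xi$ we still have $\Re w_1>0$, and $\gamma$ lies in the half-disc $B_R(0)\cap\{\Im w>0\}$. Steps 2 and 3 apply with this half-disc as $G$, so \eqref{eq:limit} holds. Finally, $\Re K(0)=d/|\xi|^2$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Theorem \ref{th:main} comes down to two facts. Near a tip, the voltage jump is a half-integer power times a nonzero holomorphic function. In the Kelvin transformed variable, the tip sits at the origin and the rest of the cracks lie in the right half-plane. The angle between the probing circle and the crack plays no role, which is why one argument covers tangent and crossing discs and continues a short way past each tip. The method relies on complex analysis and does not address the three-dimensional problem.

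\begin{thebibliography}{9}

\bibitem{AD}
{\sc G.~Alessandrini and E.~DiBenedetto}, {\em Determining 2-dimensional cracks in 3-dimensional bodies: uniqueness and stability}, Indiana University Mathematics Journal, 46 (1997), pp.~1--82.

\bibitem{HIIS}
{\sc A.~Hauptmann, M.~Ikehata, H.~Itou, and S.~Siltanen}, {\em Revealing cracks inside conductive bodies by electric surface measurements}, arXiv:1807.01538 (2018).

\bibitem{I99}
{\sc M.~Ikehata}, {\em Enclosing a polygonal cavity in a two-dimensional bounded domain from Cauchy data}, Inverse Problems, 15 (1999), pp.~1231--1241.

\bibitem{I20}
{\sc M.~Ikehata}, {\em Extracting discontinuity using the probe and enclosure methods}, arXiv:2006.12728 (2020).

\bibitem{II}
{\sc M.~Ikehata and H.~Itou}, {\em On extracting the positions of multiple unknown cracks that occur on the junction line of two elastic plates}, arXiv:2204.07295 (2022).

\bibitem{IIS}
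{\sc M.~Ikehata, H.~Itou, and A.~Sasamoto}, {\em The enclosure method for an inverse problem arising from a spot welding}, Mathematical Methods in the Applied Sciences, 39 (2016), pp.~3565--3575.

\bibitem{Olver}
{\sc F.~W.~J.~Olver}, {\em Asymptotics and Special Functions}, A K Peters, 1997.

\end{thebibliography}
\end{document}
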